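\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\tm}{T_{max}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\med}{\operatorname{med}}
\begin{document}
\title{Relaxation without energy structure in Keller-Segel-consumption systems with a rapidly diffusing signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The no-flux problem for the fully parabolic system
\[
u_t=\na\cdot\big(D(x,u,v)\na u-uS(x,u,v)\na v\big),\qquad v_t=d\Delta v-uv
\]
is considered in smoothly bounded domains of any dimension $n\ge2$. The smooth matrices $D$ and $S$ are only assumed to be bounded, with $D$ symmetric and uniformly elliptic. It is shown that for every $K>0$ there is $d_0$ such that if $d\ge d_0$, then all Lipschitz data with $u_0\ge0$ and $0\le v_0\le K$ generate global bounded classical solutions, and these become spatially homogeneous at an exponential rate. The number $d_0$ does not depend on $u_0$, and neither $S$ nor $K$ has to be small. For arbitrary $d>0$ the same conclusions hold for each solution whose first component stays bounded, with a bound of any size, in the scale-critical Morrey space. The results cover rotational fluxes, repulsive taxis and general signal-dependent diffusivities.
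\end{abstract}

\section{Introduction}

A population which moves in response to a substance that it consumes is described, following Keller and Segel (\cite{KS}), by systems of the form
\begin{equation}\label{ks}
\left\{\begin{array}{l}
u_t=\na\cdot\big(D(x,u,v)\na u-uS(x,u,v)\na v\big),\\[1mm]
v_t=d\Delta v-uv.
\end{array}\right.
\end{equation}
Gradient sensing corresponds to $D=I$ and $S=\chi I$, and local sensing to $D=\phi(v)I$ and $S=-\phi'(v)I$. For bacteria swimming near surfaces, $S$ has off-diagonal entries (\cite{XO}). In all these cases $v$ is bounded by the maximum principle. This information is only critical, since the scaling $(u,v)\mapsto(\rho^2u,v)(\rho x,\rho^2t)$ preserves the form of \eqref{ks}. When $n\ge3$, the regularity theory for large data has therefore relied on special algebraic properties of the flux.

For $D=S=I$, a cancellation leads to an energy inequality. It yields global weak solutions which eventually become smooth (\cite{TW}, \cite{LW25}). By localizing it, Shi, Wang and Yang (\cite{SWY}) have recently obtained global classical solutions in every dimension, thus removing the smallness condition on $v_0$ from \cite{Tao}. For local sensing, the first equation reads $u_t=\Delta(u\phi(v))$ and is accessible to duality arguments. In this way Li and Winkler (\cite{LiW}) constructed global very weak solutions for measure-valued data and proved their stabilization when $n\le3$. Lauren\c{c}ot (\cite{Lau}) extended the latter conclusion to all dimensions, and classical solutions for $n\le2$ were obtained in \cite{LiW2}. In the remark following their Theorem 1.2, the authors of \cite{LiW} ask to what extent homogenization is shared by all taxis-absorption systems with non-degenerate diffusion.

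Neither tool is available for general $D$ and $S$. For $D=I$ and bounded $S$, global classical solutions are known if $v_0$ is small or if $S$ decays algebraically as $u\to\infty$ (\cite{LSWX}, \cite{survey}). For large data there are generalized solutions (\cite{W15}), whose regularity is singled out as a major open problem in the survey \cite{survey}. Further results concern planar domains with scalar sensitivities (\cite{planar}), and parabolic-elliptic systems in planar or radial settings (\cite{AKL}).

\medskip\noindent{\bf Main results.}\quad
We develop a large-data regularity theory for \eqref{ks} which uses no structure of the flux. In a bounded domain $\Om\subset\R^n$, $n\ge2$, with smooth boundary, we consider
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\na\cdot\big(D(x,u,v)\na u-uS(x,u,v)\na v\big),& x\in\Om,\ t>0,\\[1mm]
v_t=d\Delta v-uv,& x\in\Om,\ t>0,\\[1mm]
(D\na u-uS\na v)\cdot\nu=\na v\cdot\nu=0,& x\in\partial\Om,\ t>0,\\[1mm]
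u(x,0)=u_0(x),\quad v(x,0)=v_0(x),& x\in\Om.
\end{array}\right.
\end{equation}
Here $D,S\in C^\infty(\bom\times[0,\infty)^2;\R^{n\times n})$, and $D$ is symmetric. Given $K>0$ and $\Lambda\ge1$, we assume that
\begin{equation}\label{DS}
D\ge\Lambda^{-1}I,\quad |D|\le\Lambda\quad\mbox{and}\quad|S|\le\Lambda
\qquad\mbox{on }\bom\times[0,\infty)\times[0,K],
\end{equation}
and that
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Om),\qquad 0\le u_0\not\equiv0,\qquad 0\le v_0\le K.
\end{equation}
Our main result says that a sufficiently fast signal rules out blow-up for all such laws of motion and all populations at once.

\begin{theo}\label{T1}
For all $K>0$ and $\Lambda\ge1$ there exists $d_0=d_0(\Om,K,\Lambda)$ with the following property. If $d\ge d_0$ and \eqref{DS} and \eqref{init} hold, then the maximal classical solution of \eqref{0} is global and bounded. Moreover, for all $t_1>0$ and $m>0$ there is $C=C(\Om,K,\Lambda,d,t_1,m)$ such that
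\begin{equation}\label{bd}
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C
\qquad\mbox{for all }t\ge t_1
\end{equation}
whenever $\int_\Om u_0\le m$.
\end{theo}

Without any restriction on $d$, the same method shows that a singularity must leave every bounded set of the critical Morrey space.

\begin{theo}\label{T2}
Let $d>0$, and assume \eqref{DS} and \eqref{init}. If the maximal classical solution of \eqref{0}, defined on $[0,\tm)$, satisfies
\begin{equation}\label{morrey}
\sup_{t<\tm}\ \sup_{x\in\Om,\ \rho>0}\ \rho^{2-n}\int_{\{y\in\Om:\,|y-x|<\rho\}}u(y,t)\,dy<\infty,
\end{equation}
then it is global and bounded. This applies in particular if $u$ is bounded in $L^{\frac n2}(\Om)$.
\end{theo}

In both situations, the question from \cite{LiW} has an affirmative answer.

\begin{theo}\label{T3}
Under the assumptions of Theorem \ref{T1} or of Theorem \ref{T2}, there are $C>0$ and $\mu>0$ such that with $\overline u_0:=\frac1{|\Om|}\int_\Om u_0$,
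\[
\|u(\cdot,t)-\overline u_0\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le Ce^{-\mu t}\qquad\mbox{for all }t\ge1.
\]
\end{theo}

\noindent{\bf Remark.}\quad
i) A large value of $d$ does not weaken the coupling. Replacing $u$ by $u/d$ preserves \eqref{DS} and turns the second equation into $\frac1dv_t=\Delta v-uv$. Thus $d$ only compares two time scales, and the drift can be arbitrarily large relative to cell diffusion. This is why the independence of $d_0$ from $u_0$ is the essential point. A fast signal has been exploited before, for radial solutions of a planar chemotaxis-production system, in \cite{FS}.

ii) Our interest lies in $n\ge3$, since for $n=2$ condition \eqref{morrey} is just conservation of mass. For $n\ge3$, Theorem \ref{T1} appears to be the first result on global classical solvability of \eqref{0} with general bounded $S$ that needs no smallness of $S$ or of the data.

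iii) We do not compute $d_0$, and we do not claim that \eqref{morrey} always holds when $d<d_0$. For the particular choice $D=S=I$, the result of \cite{SWY} does not need a fast signal.

\medskip\noindent{\bf Main ideas.}\quad
In the absence of an energy, the main difficulty is to control the flux $u|\na v|$, for small dense clusters might carry mass over long distances. We attach to each parabolic cylinder a scale-invariant number $\om$ which measures concentration, and we compare it with its values on smaller cylinders.

If $\om$ is small, then a logarithmic test function shows that the drift is negligible where $u$ is large (Section \ref{s4}). If $\om$ is not small, then we locate the first time at which a smaller cylinder contains a noticeable population. Shortly afterwards, the supremum of $v$ has dropped by a definite factor, and such drops can be repeated only a bounded number of times before $v$ is small. The cylinders which do not profit from the drop lie in a few thin time slices. Their contribution is estimated in Section \ref{s5}, the only place where the size of $d$ or \eqref{morrey} is used. Summing over all scales controls the flux and gives an $\eps$-regularity criterion (Section \ref{s6}), which is applied in Section \ref{s7}.

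Several ingredients are borrowed. The weight used where $v$ is small goes back to \cite{Tao}, and logarithmic estimates for general $S$ were used in \cite{W15}. Section \ref{s3} adapts arguments of De Giorgi and Moser. The final alternative between a small signal and a small rescaled density also underlies \cite{SWY}. The stopping time argument is in the spirit of corona decompositions in harmonic analysis.

\section{Preliminaries}\label{s2}

The system \eqref{0} is triangular and normally elliptic. Amann's theory (\cite{Am2}, \cite{Am3}) and the maximum principle therefore give the following.

\begin{lem}\label{loc}
Let $d>0$, and assume \eqref{DS} and \eqref{init}. Then \eqref{0} has a unique maximal classical solution, with components in $C^0([0,\tm);W^{1,n+1}(\Om))\cap C^\infty(\bom\times(0,\tm))$. For $t\in(0,\tm)$ we have $u>0$, $0\le v\le K$ and $\int_\Om u=\int_\Om u_0$. If $\tm<\infty$, then $u$ is unbounded on $\Om\times(0,\tm)$.
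\end{lem}

Our estimates will only use the following properties.

\begin{defi}
Let $\kappa\ge1$ and $\tau\in(0,1]$. Let $u>0$ and $v\in[0,1]$ be continuous on $\bom\times(0,\infty)$, with $\na u,\na v\in L^\infty_{loc}((0,\infty);L^2(\Om))$. We call $(u,v)$ {\em admissible} if, apart from at most one time, it is a classical solution of
\begin{equation}\label{adm}
u_t=\na\cdot(A\na u-ub),\qquad \tau v_t=\Delta v-uv
\end{equation}
with no-flux boundary conditions, where $A=A^T\ge\kappa^{-1}I$, $|A|\le\kappa$ and $|b|\le\kappa|\na v|$.
\end{defi}

Up to and including Lemma \ref{LP}, $(u,v)$ is an admissible pair. Constants $c,C>0$ depend only on $\Om$ and $\kappa$ unless otherwise indicated, and never on $\tau$. We fix
\[
p:=1-\frac1{4n},\qquad P:=n+3,\qquad \alpha:=n-\frac32 .
\]

For $x\in\Om$ let $B_\rho(x):=\{y\in\Om:|y-x|<\rho\}$ and $Q_\rho(x,t):=B_\rho(x)\times(t-\rho^2,t+\rho^2)$. A {\em cylinder} is a set $Q=Q_\rho(x,t)$, with specified center and radius, such that $\rho\le\rho_\Om$ and $t\ge400\rho^2$. Passing to the {\em coordinates of $Q$} means replacing $(u,v)$ by $(\rho^2u,v)(x+\rho\,\cdot,t+\rho^2\,\cdot)$ and $\Om$ by $(\Om-x)/\rho$. This preserves \eqref{adm}, $\kappa$ and $\tau$. In these coordinates $B_R$ and $Q_R$ are centered at the origin, so that $Q=Q_1$. All local statements below are made in the coordinates of an arbitrary cylinder.

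We take $\rho_\Om$ so small that the following standard facts hold with uniform constants for $R\le20$ (see \cite{LSU}, \cite{Lie}). We have $cR^n\le|B_R|\le CR^n$, the Poincar\'e inequality holds on $B_R$, and on the rescaled domain
\begin{equation}\label{sob}
\int_Eg^2\le C|E|^{\frac1n}\|g\|_{W^{1,2}}^2,\qquad
\int|g|^{2+\frac4n}\le C\|g\|_{L^2}^{\frac4n}\|g\|_{W^{1,2}}^2 .
\end{equation}
Next, let $R\ge1$ and $a\in(0,1]$, and let $w_t=\Delta w+f$ in $B_{R+1}\times(-a,0]$, with $\na w\cdot\nu=0$ on the boundary of the domain. Then:
\begin{itemize}
\item[(H1)] If $w\ge0$, $f\ge0$, and $w\ge1$ on half of $B_R\times(-\frac a2,-\frac a4)$, then $w(\cdot,0)\ge c_a>0$ on $B_R$.
\item[(H2)] If $w\ge0$ and $f\le0$, then $w(\cdot,0)\le C_a\|w\|_{L^2}$ on $B_R$.
\item[(H3)] $|\na w(\cdot,0)|\le C_a(\|w\|_{L^\infty}+\|f\|_{L^\infty})$ on $B_R$.
\end{itemize}
Finally, the Neumann heat kernel of $\Om$ is bounded from above (\cite{Dav}) by
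\begin{equation}\label{gauss}
C\big(1+t^{-\frac n2}\big)e^{-c|x-y|^2/t}.
\end{equation}

If $F'$ is locally Lipschitz on $(0,\infty)$ and $\vp$ is Lipschitz in $x$, then
\begin{equation}\label{id}
\int\vp\,\partial_tF(u)=-\int(A\na u-ub)\cdot\big(\vp F''(u)\na u+F'(u)\na\vp\big).
\end{equation}
Testing the second equation with $\zeta^2v$, where $\zeta$ is a spatial cutoff function, gives
\begin{equation}\label{ev}
\int_s^t\int_{B_R}|\na v|^2\le C(t-s+\tau)\sup_{B_{R+1}\times(s,t)}v^2\qquad\mbox{for }R\le19.
\end{equation}

We shall often use the bounded concave function
\[
\Theta(\xi):=\xi^p\quad\mbox{for }\xi\le1,\qquad \Theta(\xi):=1+p\Big(1-\frac1\xi\Big)\quad\mbox{for }\xi\ge1,
\]
which lies between $\min\{\xi,1\}^p$ and $2\min\{\xi,1\}^p$. Let $p_j:=p(1+\frac2n)^j$, so that $p_0<1<p_1$. Let $\mathcal F$ consist of the functions $\Theta(\xi/k)$ with $k>0$, the powers $\xi^{p_j}$ with $p_j\le P$, and $\xi^2$. For each $F\in\mathcal F$, the derivative $F''$ has a fixed sign $\sigma\in\{-1,1\}$, and
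\begin{equation}\label{F}
F'^2\le CF|F''|,\qquad \xi^2|F''|\le CF,\qquad \xi F'\le CF .
\end{equation}

\begin{lem}\label{cacc}
Let $F\in\mathcal F$, and let $\zeta=\zeta(x)$ be Lipschitz. Then, with $F$ and $F''$ evaluated at $u$,
\begin{equation}\label{c1}
\sigma\frac d{dt}\int\zeta^2F+c\int\zeta^2|F''||\na u|^2\le C\int F|\na\zeta|^2+C_0\int\zeta^2F|\na v|^2
\end{equation}
with a constant $C_0$. Moreover, there is $\delta\in(0,1)$ such that if $v\le\delta$ on the support of $\zeta$, then $\psi:=1+\sigma C_0\tau v^2$ lies in $[\frac12,\frac32]$ there, and
\begin{equation}\label{c2}
\sigma\frac d{dt}\int\zeta^2\psi F+c\int\zeta^2\big(|F''||\na u|^2+F|\na v|^2\big)\le C\int F|\na\zeta|^2 .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from \eqref{id}, \eqref{F} and Young's inequality. If $v\le\delta$, then the second equation and \eqref{id} with $\vp=\zeta^2v^2$ show that
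\begin{align*}
\frac d{dt}\int\tau v^2\zeta^2F
&\le-2\int\zeta^2F|\na v|^2-2\int v\na v\cdot\na(\zeta^2F)+\tau\int\zeta^2v^2\partial_tF\\
&\le-2\int\zeta^2F|\na v|^2+C\delta\int\big(\zeta^2|F''||\na u|^2+\zeta^2F|\na v|^2+F|\na\zeta|^2\big).
\end{align*}
We multiply this by $C_0$, add \eqref{c1} and choose $\delta$ small.
\end{proof}

Integrating \eqref{c1} against a cutoff function in time and using \eqref{ev}, we obtain for all $k>0$
\begin{equation}\label{eu}
\iint_{Q_7\cap\{u<2k\}}|\na u|^2\le Ck^2\iint_{Q_8}\Theta\Big(\frac uk\Big)\big(1+|\na v|^2\big)\le Ck^2 .
\end{equation}

\section{Spreading of cells and depletion of the signal}\label{s3}

As long as the flux is not under control, we measure the size of $u$ through its medians
\[
\med(x,t,\rho):=\max\Big\{k:\ |\{u(\cdot,t)\ge k\}\cap B_\rho(x)|\ge\tfrac12|B_\rho(x)|\Big\}.
\]
In this section $s$ is any time at which the rescaled pair is defined. We first show that positivity spreads.

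\begin{lem}\label{pos}
For each $a\in(0,1)$ there is $\eta(a)>0$ with the following property. If $k>0$ and
\begin{equation}\label{seed}
|\{u(\cdot,s)\ge k\}\cap B_{12}|\ge a,
\end{equation}
then for all $t\in[s+a,s+400]$ we have $|\{u(\cdot,t)<\eta(a)k\}\cap B_{12}|\le a$ and $\med(0,t,1)\ge\eta(a)k$.
\end{lem}

\begin{proof}
We may assume that $a\le\frac12|B_1|$, so that the second claim follows from the first. Since only \eqref{id} and \eqref{ev} will be used, we may divide $u$ by $k$ and thus assume that $k=1$.

For $N\ge2$ let $G(\xi):=\ln\frac{1+\xi}{e^{-N}+\xi}$. Then $0\le G\le N$, with $G\le1$ on $[1,\infty)$ and $G\ge N-1$ on $(0,e^{-N}]$. Moreover, $G'^2\le G''\le\xi^{-2}$. For a fixed cutoff function $\zeta$ supported in $B_{14}$, \eqref{id} and \eqref{ev} therefore yield
\begin{equation}\label{log}
\int\zeta^2G(u(\cdot,t))+c\int_{t'}^t\int\zeta^2|\na G(u)|^2\le\int\zeta^2G(u(\cdot,t'))+C
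\end{equation}
for $s\le t'\le t\le s+400$. Taking $\zeta=1$ on $B_{12}$ with support in $B_{13}$, we find that
\[
a(N-1)-C\le\int\zeta^2\big(N-G(u(\cdot,t))\big)\le N\,|\{u(\cdot,t)\ge e^{-N}\}\cap B_{13}|+C.
\]
Hence there is $\eta_1=\eta_1(a)>0$ such that $|\{u(\cdot,t)\ge\eta_1\}\cap B_{13}|\ge\frac a2$ for all $t\in[s,s+400]$.

Now apply \eqref{log} to $\tilde u:=u/\eta_1$, with a new $N$. It provides $t'\in(s,s+a)$ such that $\int_{B_{13}}|\na G(\tilde u(\cdot,t'))|^2\le CN/a$. As $G(\tilde u(\cdot,t'))\le1$ on a set of measure $\frac a2$, the Poincar\'e inequality gives $\int_{B_{13}}G(\tilde u(\cdot,t'))\le C_a\sqrt N$. By \eqref{log} once more, for $t\ge t'$,
\[
(N-1)\,|\{\tilde u(\cdot,t)<e^{-N}\}\cap B_{12}|\le\int_{B_{12}}G(\tilde u(\cdot,t))\le C_a\sqrt N .
\]
It remains to choose $N$ large.
\end{proof}

Consequently, a population leaves a lasting mark on the signal.

\begin{lem}\label{depl}
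For each $a\in(0,1)$ there are $\eps(a)\in(0,\frac12)$ and $k(a)>0$ such that \eqref{seed} implies the following for all $t\in[s+2a,s+400]$.
\begin{itemize}
\item[i)] If $k\ge a$, then $\sup_{B_{10}}v(\cdot,t)\le(1-\eps(a))\sup_{B_{12}\times(t-a,t)}v$.
\item[ii)] If $k\ge k(a)$, then $\sup_{B_{10}}v(\cdot,t)\le a$.
\end{itemize}
\end{lem}

\begin{proof}
Let $M:=\sup_{B_{12}\times(t-a,t)}v$, which we may assume to be positive. For $t'\in(-a,0]$ put $(\hat u,w)(\cdot,t'):=(u,v)(\cdot,t+\tau t')$. Then $w_{t'}=\Delta w-\hat uw$, and $w\le M$ on $B_{12}$. For any $a'\le a$, Lemma \ref{pos} shows that at each of these times $\hat u\ge\eta(a')k$ on $B_{12}$ outside a set of measure at most $a'$. Testing with $\zeta^2(w-l)_+$, where $\zeta$ is a space-time cutoff function, gives
\begin{equation}\label{dg}
\int_{-a/2}^0\int_{B_{11}}\hat uw(w-l)_+\le C_a(M-l)^2\qquad\mbox{for }0\le l\le M .
\end{equation}

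For i), take $a':=\min\{a,\frac14|B_{11}|\}$ and $l:=(1-2\theta)M$ with $\theta\in(0,\frac12)$. By \eqref{dg}, the part of $B_{11}\times(-\frac a2,0)$ where $w\ge(1-\theta)M$ and $\hat u\ge\eta(a')a$ has measure at most $C_a\theta$. For small $\theta=\theta(a)$, the nonnegative supersolution $M-w$ is thus at least $\theta M$ on half of $B_{11}\times(-\frac a2,-\frac a4)$, and (H1) applies.

For ii), take $l=0$. Then $\int_{-a/2}^0\int_{B_{11}}w^2\le a'+C_a/(\eta(a')k)$. The claim follows from (H2) upon choosing first $a'$ small and then $k(a)$ large.
\end{proof}

The next lemma is a weak Harnack inequality with an exponent close to $1$. It matters that the drift enters only through a condition which is linear in its energy.

\begin{lem}\label{wh}
There is $c_0>0$ with the following property. For $k>0$ let
\[
a:=\int_{B_8}\min\Big\{\frac{u(\cdot,s)}k,1\Big\}^p,\qquad \beta:=\int_s^{s+1}\int_{B_9}|\na v|^2 .
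\]
If $\beta\le c_0a$, or if $v\le\delta$ on $B_9\times(s,s+1)$, then $k^pa\le C\med(0,t,1)^p$ for all $t\in[s+1,s+400]$.
\end{lem}

\begin{proof}
In the first case let $\psi:=1$. In the second let $\psi:=1-C_0\tau v^2$, and redefine $\beta:=0$. Write $\Theta_j:=\Theta(2^ju/k)$. By Lemma \ref{cacc}, if $0\le\zeta\le1$ vanishes outside $B_9$ and $s\le t'\le t''\le s+1$, then
\begin{equation}\label{w1}
\int\zeta^2\psi\Theta_j\,\Big|_{t'}^{t''}\ge c\int_{t'}^{t''}\!\!\int\big|\na(\zeta\Theta_j^{1/2})\big|^2-C\int_{t'}^{t''}\!\!\int\Theta_j|\na\zeta|^2-C\beta .
\end{equation}
Starting from $a_0:=\frac a2$, $R_0:=8$ and $t_0:=s$, we construct numbers such that
\begin{equation}\label{w2}
\int_{B_{R_j}}(\psi\Theta_j)(\cdot,t_j)\ge a_j .
\end{equation}
Suppose that \eqref{w2} holds with $\beta\le a_j\le1$. Let $\theta_j:=a_j^{1/(4n)}$, $R_{j+1}:=R_j+\theta_j$ and $I_j:=[t_j,t_j+\theta_j^3]$, and suppose that $R_{j+1}\le9$ and $I_j\subset[s,s+1]$. We claim that \eqref{w2} holds for $j+1$ with some $t_{j+1}\in I_j$ and
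\begin{equation}\label{w3}
a_{j+1}:=2^pa_j\Big(1-C_1\theta_j-C_1\frac\beta{a_j}\Big),
\end{equation}
where $C_1$ is a constant.

This is clear if $\int_{B_{R_{j+1}}}\psi\Theta_j\ge2a_j$ at some time in $I_j$. Otherwise $\int_{B_{R_{j+1}}}\Theta_j\le4a_j$ throughout $I_j$. Choose $\zeta$ equal to $1$ on $B_{R_j}$ and to $0$ outside $B_{R_{j+1}}$, with $|\na\zeta|\le\theta_j^{-1}$, and let $g:=\zeta\Theta_j^{1/2}$. Then \eqref{w1} gives
\[
\int\psi g^2\ge a_j-C\theta_ja_j-C\beta\quad\mbox{on }I_j,\qquad \int_{I_j}\|g\|_{W^{1,2}}^2\le Ca_j .
\]
Pick $t_{j+1}\in I_j$ at which $\|g\|_{W^{1,2}}^2\le Ca_j\theta_j^{-3}$. At this time the set $E:=\{2^{j+1}u>k\}\cap B_{R_{j+1}}$ has measure at most $Ca_j$, whence $\int_Eg^2\le C\theta_ja_j$ by \eqref{sob}. Since $\Theta_{j+1}=2^p\Theta_j$ on $B_{R_{j+1}}\setminus E$, the claim follows.

Let $a_\star$ and $c_0$ be small constants. As long as $a_j\le a_\star$, induction shows that the last factor in \eqref{w3} is at least $2^{-p/2}$, so that the $a_j$ grow geometrically. Therefore $\sum\theta_j\le Ca_\star^{1/(4n)}\le\frac12$ and $\sum\beta/a_j\le Cc_0$. Hence the side conditions remain satisfied, and $a_j\ge\frac122^{pj}a_0$.

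At the first index $j$ with $a_j>a_\star$ we have $t_j\le s+\frac12$. We also have $2^{pj}\le C/a$, because $a_j\le2|B_9|$. By \eqref{w2}, $u(\cdot,t_j)\ge c2^{-j}k$ on a subset of $B_9$ of measure at least $c$. Lemma \ref{pos} now gives $\med(0,t,1)\ge c2^{-j}k\ge cka^{1/p}$.
\end{proof}

\section{A scale-invariant measure of concentration}\label{s4}

For a cylinder $Q$ we define, in its coordinates,
\begin{gather*}
Z(Q):=\iint_{Q_7\cap\{u>1\}}\big(1+|\na v|^2\big)+\iint_{Q_7\cap\{1<u<2\}}|\na u|^2,\\
h(Q):=\med(0,200,1),\qquad \om(Q):=Z(Q)+(h(Q)-1)_+^p,\qquad V(Q):=\sup_{Q_{12}}v .
\end{gather*}
We omit the argument when only one cylinder is involved. We also write
\[
J:=u+|\na u|+u|\na v| .
\]
From \eqref{eu}, and from Lemma \ref{wh} with $k=1$ and $|s|<64$, we see that
\begin{equation}\label{Z}
Z\le C\iint_{Q_8}\Theta(u)\big(1+|\na v|^2\big)\le C\qquad\mbox{and}\qquad \om\le Ch^p+C\iint_{Q_9}|\na v|^2 .
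\end{equation}
For a smaller cylinder $Q'=Q_r(z)$, rescaling shows that with $k:=r^{-2}$,
\begin{equation}\label{Zr}
r^nZ(Q')=\iint_{Q_{7r}(z)\cap\{u>k\}}\big(k+|\na v|^2\big)+k^{-2}\iint_{Q_{7r}(z)\cap\{k<u<2k\}}|\na u|^2 .
\end{equation}

Where the signal is small, the median controls both the density and the flux.

\begin{lem}\label{dead}
If $V\le\delta$, then $\|u\|_{L^P(Q_2)}+\|J\|_{L^2(Q_1)}\le Ch$.
\end{lem}

\begin{proof}
Letting $k\to\infty$ in Lemma \ref{wh} gives $\|u\|_{L^p(Q_8)}\le Ch$. For $p_j\le P$ and $2\le R<R'\le8$, we combine \eqref{c2} for $F=\xi^{p_j}$ with a cutoff in time and with \eqref{sob}. This yields $\|u\|_{L^{p_{j+1}}(Q_R)}\le C_{R,R'}\|u\|_{L^{p_j}(Q_{R'})}$. Finitely many such steps prove the first bound. The second then follows from \eqref{c2} for $F=\xi^2$.
\end{proof}

We now use that the signal is consumed by the same population that it moves. This prevents $|\na v|^2$ from concentrating on small sets.

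\begin{lem}\label{equi}
Let $E:=Q_5\cap\{u\ge2\}$ and $N\ge16$. Then
\begin{gather}
\sup_{|t|<36}|\{u(\cdot,t)\ge\tfrac32\}\cap B_6|\le CZ,\qquad |E|\le CZ^{1+\frac1n},\label{u1}\\
\iint_{Q_4\cap\{1<u\le N\}}|\na u|^2\le C_NZ,\label{u2}\\
\iint_{E'}|\na v|^2\le C\Big(|E'|+N|E|+\frac Z{\ln N}\Big)\qquad\mbox{for all measurable }E'\subset Q_3 .\label{u3}
\end{gather}
In particular, uniformly with respect to the pair, the cylinder and $\tau$,
\begin{equation}\label{u4}
\iint_{E\cap Q_3}\big(1+|\na v|^2\big)=o(Z)\qquad\mbox{as }Z\to0 .
\end{equation}
\end{lem}

\begin{proof}
The first inequality in \eqref{u1} follows from \eqref{id} with a cutoff function of $Q_7$ and a smooth nondecreasing $F$ which vanishes on $[0,1]$ and equals $1$ on $[\frac32,\infty)$. For the second, let $\zeta$ be a cutoff function of $B_6$ which equals $1$ on $B_5$, and let $g:=\zeta\min\{(u-\frac32)_+,\frac12\}$. By \eqref{sob} we have $\int g^2\le CZ^{1/n}\|g\|_{W^{1,2}}^2$, and we integrate this over $|t|<25$.

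Next let $F$ vanish on $[0,1]$, with $F'$ continuous, affine on $[1,2]$, and equal to $(\frac1\xi-\frac1N)_+$ for $\xi\ge2$. Then $0\le F'\le\frac1\xi$ and $F\le\ln N$. Moreover, $F\le1$ on $[0,2]$ and $F\ge\frac13\ln N$ on $[N,\infty)$. Thus
\[
\iint_{Q_5}\big(F(u)+F(u)^2\big)\le CY,\qquad\mbox{where }Y:=Z+N|E| .
\]
Let $\zeta$ be a cutoff function of $Q_5$ which equals $1$ on $Q_4$, and let $I:=\iint_{\{2<u<N\}}\zeta^2u^{-2}|\na u|^2$. Since $F''=-\xi^{-2}$ on $(2,N)$, integrating \eqref{id} with $\vp=\zeta^2$ in time gives $I\le CY+C\sqrt{IZ}$. Hence $I\le CY$, and \eqref{u2} follows because $|E|\le Z$.

We test the second equation with $\zeta^2F(u)$ to obtain
\[
\iint\zeta^2F(u)\,uv=-\iint\na v\cdot\na\big(\zeta^2F(u)\big)+\tau\iint vF(u)(\zeta^2)_t+\tau\iint v\zeta^2\partial_tF(u).
\]
The last integral is rewritten by means of \eqref{id} with $\vp=v\zeta^2$. All integrands vanish outside $\{u>1\}$, so that by Young's inequality the right-hand side is at most $C(I+Y)\le CY$. Distinguishing between $u\ge N$ and $2\le u<N$, we infer that
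\begin{equation}\label{cons}
\iint_{E\cap Q_4}uv\le C\Big(N|E|+\frac Z{\ln N}\Big).
\end{equation}

Let $w$ solve the Neumann problem for $\tau w_t=\Delta w+uv\one_{E\cap Q_4}$ in the whole rescaled domain, with $w(\cdot,-16)=0$. By comparison, $w\ge0$ and $v+w\le1$. Testing with $w$ thus shows that $\iint|\na w|^2\le\iint_{E\cap Q_4}uv$. In $Q_4$ we have $|(\tau\partial_t-\Delta)(v+w)|\le2$. Applying (H3) in the time variable $t/\tau$, we get $|\na(v+w)|\le C$ in $Q_3$. Together with \eqref{cons} this proves \eqref{u3}. Finally, \eqref{u4} follows from \eqref{u1} and \eqref{u3} with $N=Z^{-1/(2n)}$.
\end{proof}

As a first consequence, a small median forces $\om$ to be small.

\begin{lem}\label{van}
For each $\eps>0$ there is $\eta\in(0,1)$ such that $h\le\eta$ implies $\om\le\eps$.
\end{lem}

\begin{proof}
Let $a>0$ be small and $h<\min\{1,\eta(a)a\}$. By Lemma \ref{pos}, $|Q_{11}\cap\{u\ge a\}|\le Ca$. Cover $Q_8$ by a bounded number of cylinders of radius $\frac12$ with centers in $Q_8$, and apply \eqref{u3} with $N=a^{-1/2}$ to each of them. Since $Z\le C$ for all cylinders, this gives $\iint_{Q_8\cap\{u\ge a\}}|\na v|^2\le C/|\ln a|$. By \eqref{Z} and \eqref{ev}, we conclude that $\om=Z\le Ca^p+C/|\ln a|$.
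\end{proof}

Call a set {\em $r$-separated} if its points have mutual distances at least $r$. For $r\in(0,\frac1{20}]$ choose a maximal $r$-separated set $X\subset B_1$. The {\em $r$-children} of $Q$ are the cylinders $Q_r(x,t)$ with $x\in X$ and $t\in r^2\mathbb Z\cap[-1,1]$. They cover $Q$, and there are at most $Cr^{-n-2}$ of them. Their enlargements $Q_{12r}(x,t)$ lie in $Q_2$, and the overlap of these is bounded independently of $r$. In particular, $V(Q')\le V(Q)$ for each child $Q'$.

\begin{lem}\label{small}
There are $r_0\in(0,\frac1{20}]$ and $\eps_0\in(0,1)$ such that if $\om(Q)\le\eps_0$, then the $r_0$-children of $Q$ satisfy
\[
\sum_{Q'}r_0^\alpha\,\om(Q')\le\tfrac12\om(Q).
\]
\end{lem}

\begin{proof}
Fix $r\le\frac1{20}$, and let $k:=r^{-2}$ and $Z:=Z(Q)$. Let $F(0)=0$, and let $F'$ be continuous, equal to $0$ outside $(1,2k)$, equal to $1$ on $[2,k]$, and affine on $[1,2]$ and on $[k,2k]$. We use \eqref{id} with a cutoff function of $Q_3$. The set $\{u<2\}$ contributes at most $CZ$, with $C$ independent of $k$. Hence
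\[
\frac1k\iint_{Q_2\cap\{k<u<2k\}}|\na u|^2\le CZ+C_k\iint_{E\cap Q_3}\big(1+|\na v|\big)\big(1+|\na u|\one_{\{u<2k\}}\big).
\]
For fixed $k$ the last term is $o(Z)$, by \eqref{u2}, \eqref{u4} and the Cauchy-Schwarz inequality. Summing \eqref{Zr} over the children and using \eqref{u4} again, we get
\[
\sum_{Q'}r^\alpha Z(Q')\le Cr^{-\frac32}\big(r^2Z+o(Z)\big).
\]
Moreover, for small $Z$ the first inequality in \eqref{u1} gives $h(Q')\le\frac32r^2<1$, so that $\om(Q')=Z(Q')$. We choose first $r=r_0$ and then $\eps_0$ small.
\end{proof}

\section{Estimates in thin time slices}\label{s5}

Cylinders in which $\om$ is not small will be treated by means of the following property.

\begin{defi}
Let $r\in(0,\frac1{20}]$. The pair $(u,v)$ is {\em $r$-sparse} if in the coordinates of each cylinder $Q$, for all $s\in[-2,2]$ and all $r$-separated sets $X\subset B_1$,
\begin{equation}\label{sp}
\sum_{x\in X}r^n\med(x,s,r)^p+r^{-2}\int_s^{s+r^2}\int_{B_2}|\na v|^2\le r^{-\frac18}\big(1+h(Q)^p\big).
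\end{equation}
\end{defi}

If $\tau$ is small, then a dense population exhausts the signal before the drift can remove it. This leads to sparsity.

\begin{lem}\label{fast}
For each $r_\star\in(0,\frac1{20}]$ there are $r\le r_\star$ and $\tau_0\in(0,1]$ such that every admissible pair with $\tau\le\tau_0$ is $r$-sparse.
\end{lem}

\begin{proof}
{\em Step 1.} We claim that there is a constant $C_2\ge2$ with the following property. For each $L\ge2$ one can find $\tau_L>0$ and $C_L$ such that if $\tau\le\tau_L$ and $X\subset B_1$ is $\frac1L$-separated, then for all $s$,
\begin{equation}\label{step}
\Sigma:=\sum_{x\in X}L^{-n}\med(x,s,\tfrac1L)^p\le C_2\med(0,s+1,1)^p+C_L\int_s^{s+1}\int_{B_9}|\na v|^2 .
\end{equation}
Let $k$ be the largest of the medians on the left, and take $a$ and $\beta$ from Lemma \ref{wh}. By bounded overlap of the balls, $L^{-n}k^p\le\Sigma\le Ck^pa$. If $\beta\le c_0a$, then Lemma \ref{wh} gives \eqref{step}.

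Otherwise $\Sigma\le Ck^p\beta$ and $\beta\ge cL^{-n}$. Note that \eqref{seed} holds with any $a'\le cL^{-n}$ in place of $a$. If $k\ge k(a')$, then by Lemma \ref{depl} we have $v\le a'$ on $B_{10}\times[s+2a',s+1]$. Applying \eqref{ev} before and after the time $s+2a'$, we would obtain $\beta\le C(a'+\tau)$. This is impossible if $a'$ and $\tau_L$ are small in terms of $L$. So $k<k(a')$, and \eqref{step} again holds.

{\em Step 2.} Fix $L:=C_2^{16}$, and let $r:=L^{-j}$ and $\tau\le\min\{\tau_L,r^2\}$. Given $X$ and $s$ as in \eqref{sp}, put $X_j:=X$ and $s_j:=s$. For $i=j,\dots,1$ let $X_{i-1}$ be a maximal $L^{1-i}$-separated subset of $X_i$, and let $s_{i-1}:=s_i+L^{2-2i}$. Define
\[
\Sigma_i:=\sum_{x\in X_i}L^{-in}\med(x,s_i,L^{-i})^p .
\]
We apply \eqref{step} at the scale $\rho:=L^{1-i}$ around each $y\in X_{i-1}$, multiply by $\rho^{n-2p}$ and sum over $y$. In view of \eqref{ev}, this gives
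\[
\Sigma_i\le C_2\Sigma_{i-1}+C_L\rho^{-2p}\int_{s_i}^{s_i+\rho^2}\int_{B_{10}}|\na v|^2
\le C_2\Sigma_{i-1}+C_L\rho^{-2p}(\rho^2+\tau)\le C_2\Sigma_{i-1}+C_L .
\]
Since $|s_0|\le4$, Lemma \ref{pos} shows that $\Sigma_0\le Ch(Q)^p$. Hence $\Sigma_j\le C_Lr^{-1/16}(1+h(Q)^p)$. The second term in \eqref{sp} is at most $C$ by \eqref{ev}. It remains to fix $j$ large.
\end{proof}

A Morrey bound has the same effect.

\begin{lem}\label{mor}
Let $\tau=1$, and suppose that $\int_{B_\rho(x)}u(\cdot,t)\le\Gamma\rho^{n-2}$ for all $x\in\Om$, $\rho>0$ and $t>0$. Then $(u,v)$ is $r$-sparse for all $r$ below a threshold which depends only on $\Om$ and $\Gamma$.
\end{lem}

\begin{proof}
The hypothesis is scale-invariant. The first term in \eqref{sp} is at most $C\int_{B_2}u^p(\cdot,s)\le C\Gamma^p$.

For the second term, choose $l$ such that $2^lr^2\in[1,2)$. Let $I_0:=(s-r^2,s+r^2)$ and $I_j:=(s-2^jr^2,s-2^{j-1}r^2)$ for $1\le j\le l$. Let $w_j$ solve the Neumann heat equation with source $uv\one_{B_3\times I_j}$ and vanish before $I_j$. By comparison, $w_j\ge0$ and $v+\sum w_j\le1$. The latter function is caloric in $B_3\times(s-1,s+r^2)$, so that by (H3) its gradient is bounded by $C$ in $B_2\times(s,s+r^2)$.

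Testing with $w_j$ gives $\iint|\na w_j|^2\le C\Gamma|I_j|$. Since $\|\na w_j\|_{L^2}$ does not increase after $I_j$, it follows that $\|\na w_j(\cdot,t)\|_{L^2}^2\le C\Gamma$ for $t\ge s$ and $j\ge1$. The second term in \eqref{sp} is therefore at most $C(1+\Gamma)\ln^2r$.
\end{proof}

\section{Summation over scales and control of the flux}\label{s6}

We call a cylinder {\em terminal} if $\om>\eps_0$ and $V\le\delta$. Let $(u,v)$ be $r$-sparse. The {\em successors} of a non-terminal cylinder are its $r_0$-children if $\om\le\eps_0$, and its $r$-children otherwise. Terminal cylinders have no successors. Let $\mathcal T(Q)$ be the tree consisting of $Q$ and all its iterated successors. The following estimate is the core of the proof.

\begin{lem}\label{tree}
There is $r_\star=r_\star(\Om,\kappa)\in(0,\frac1{20}]$ such that if $(u,v)$ is $r$-sparse for some $r\le r_\star$, then
\begin{equation}\label{pack}
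\sum_{Q'\in\mathcal T(Q)}\rho(Q')^\alpha\om(Q')\le C_r\,\om(Q)
\end{equation}
for every cylinder $Q$. Here $\rho(Q')$ denotes the radius of $Q'$ in the coordinates of $Q$.
\end{lem}

\begin{proof}
Put $\widehat V:=\max\{V,\frac\delta2\}$ and $W:=\rho^\alpha\om\widehat V^\lambda$, with $\lambda>0$ to be chosen. It suffices to show that the sum of $W$ over the successors of any cylinder $Q$ is at most $\frac12W(Q)$. Indeed, summation over the generations then gives \eqref{pack} with $C_r=2(2/\delta)^\lambda$. If $\om(Q)\le\eps_0$, this inequality follows from Lemma \ref{small}.

So let $\om(Q)>\eps_0$ and $V(Q)>\delta$. Then $1+h(Q)^p\le3\om(Q)/\eps_0$. We group the $r$-children into {\em layers} according to the time of their centers. By \eqref{Z}, a child $Q'=Q_r(x,t)$ satisfies
\[
\om(Q')\le Cr^{2p}\med(x,t+200r^2,r)^p+Cr^{-n}\iint_{Q_{9r}(x,t)}|\na v|^2 .
\]
Since $2p-\frac32\ge\frac14$, \eqref{sp} implies that for each layer
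\begin{equation}\label{layer}
\sum_{Q'\ \mathrm{in\ the\ layer}}r^\alpha\om(Q')\le Cr^{\frac18}\om(Q),
\end{equation}
with $C$ independent of $r$.

Take $\eta$ from Lemma \ref{van} for $\eps=r^4$. Let $t_\star$ be the time of the first layer which contains a child with $h(Q')>\eta$, and let $t_\star:=\infty$ if there is none. The layers before $t_\star$ contribute at most $Cr^{-n-2}r^\alpha r^4=Cr^{1/2}$ to $\sum r^\alpha\om(Q')$. We apply \eqref{layer} to the next $346$ layers. Since $\om(Q)>\eps_0$, all layers with $t<t_\star+346r^2$ together contribute at most $Cr^{1/8}\om(Q)$. We fix $r_\star$ so that this is at most $\frac14\om(Q)$.

At the time $s:=t_\star+200r^2$ we have $u\ge\eta$ on a subset of $B_2$ of measure at least $cr^n$. Lemma \ref{depl} with $a:=\min\{\eta,cr^n,r^2\}$ gives $v\le(1-\eps(a))V(Q)$ on $B_{10}\times[s+2r^2,4]$. Because $V(Q)>\delta$ and $\eps(a)<\frac12$, every child with $t\ge t_\star+346r^2$ thus satisfies
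\[
\widehat V(Q')\le(1-\eps(a))\widehat V(Q).
\]
By \eqref{layer}, these children contribute at most $Cr^{-2}(1-\eps(a))^\lambda W(Q)$ to $\sum W(Q')$. This is at most $\frac14W(Q)$ if $\lambda$ is large in terms of $r$.
\end{proof}

From now on, up to and including Lemma \ref{LP}, we assume that $(u,v)$ is $r$-sparse for some $r\le r_\star$, and constants may also depend on $r$. The flux scales like $\rho^{n-1}$, and $n-1>\alpha$. Therefore \eqref{pack} makes the flux uniformly integrable.

\begin{lem}\label{flux}
For each $\eps>0$ there is $C_\eps$ such that for all measurable $E'\subset Q_1\cap\{u>1\}$,
\[
\iint_{E'}J\le\eps\big(\om+\om^{\frac1p}\big)+C_\eps|E'|^{\frac12}\big(\om^{\frac12}+\om^{\frac1p}\big).
\]
\end{lem}

\begin{proof}
Let $N:=\max\{r^{-2},r_0^{-2}\}$. For $Q'\in\mathcal T(Q)$ of radius $\rho$, put $U(Q'):=Q'$ if $Q'$ is terminal, and $U(Q'):=Q'\cap\{1<\rho^2u\le N\}$ otherwise. These sets cover $Q_1\cap\{u>1\}$. To see this, follow a chain of successors containing a given point $z$, and stop at the last one for which $\rho^2u(z)>1$.

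Consider $Q'$ in its own coordinates. If it is not terminal, then $\iint_{U(Q')}J\le\iint_{U(Q')}J^2\le C\om(Q')$ by \eqref{u2}. If it is terminal, then $\|J\|_{L^2(U(Q'))}\le Ch(Q')\le C\om(Q')^{1/p}$ by Lemma \ref{dead}. In the coordinates of $Q$ we thus have
\[
\iint_{U(Q')}J\le C\rho^{n-1}\big(\om(Q')+\om(Q')^{\frac1p}\big).
\]
Our choice of $p$ ensures that $\gamma:=n-1-\frac\alpha p>0$. By \eqref{pack}, and since $\frac1p>1$, the cylinders with $\rho\le\rho_1$ contribute at most $C\rho_1^{1/2}\om+C\rho_1^\gamma\om^{1/p}$. On the union of the remaining sets $U(Q')$, the integral of $J^2$ is at most $C_{\rho_1}(\om+\om^{2/p})$, again by \eqref{pack}. We choose $\rho_1$ small and use the Cauchy-Schwarz inequality.
\end{proof}

With the flux under control, we can test with convex functions of linear growth. This gives an $\eps$-regularity criterion.

\begin{lem}\label{epsreg}
There is $\eps_1>0$ such that $\om\le\eps_1$ implies $\|u\|_{L^P(Q_{1/2})}\le C$.
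\end{lem}

\begin{proof}
Let $k:=40^2$, and let $F\in C^1$ vanish on $[0,k]$ and satisfy $F''=\one_{(k,2k)}$. From \eqref{id} with a cutoff function of $Q_1$, and Young's inequality, we get
\[
\iint_{Q_{3/4}\cap\{k<u<2k\}}|\na u|^2\le C\iint_{Q_1\cap\{u\ge2\}}\big(J+|\na v|^2\big).
\]
By Lemma \ref{flux}, \eqref{u1} and \eqref{u4}, the right-hand side is $o(\om)$ as $\om\to0$.

Let $z\in Q_{1/2}$ and $Q':=Q_{1/40}(z)$. Then \eqref{Zr} shows that $Z(Q')=o(\om)$, and for small $\om$ we have $h(Q')\le1$ by \eqref{u1}. If $\eps_1$ is small, we thus obtain $\om(Q')\le k^{-P-1}\om$. Iterating with the same center, we find that
\[
\om\big(Q_{40^{-j}}(z)\big)\le k^{-j(P+1)}\qquad\mbox{for all }j\ge1\mbox{ and }z\in Q_{1/2}.
\]
By \eqref{Zr} and a covering argument, $|Q_{1/2}\cap\{u>k^j\}|\le Ck^{-j(P+1)}$. This proves the claim.
\end{proof}

\section{Instantaneous relaxation. Proofs of Theorems \ref{T1} and \ref{T2}}\label{s7}

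We now show that around each point, Lemma \ref{dead} or Lemma \ref{epsreg} applies at a scale which is bounded from below.

\begin{lem}\label{LP}
Let $t_0\ge t_1>0$ and $\int_\Om u\le m$, and suppose that $u$ solves the Neumann heat equation for $t>t_0$. Then there are $\rho>0$ and $C$, depending only on $\Om,\kappa,r,t_1$ and $m$, such that
\[
\iint_{Q_\rho(x_0,t_0)}u^P\le C\qquad\mbox{for all }x_0\in\Om .
\]
\end{lem}

\begin{proof}
For $i\in\mathbb Z$ let $\rho_i:=2^{-i}\min\{\rho_\Om,\sqrt{t_1}/20\}$ and
\[
m_i:=\rho_i^{2-n}\int_{B_{\rho_i}(x_0)}u(\cdot,t_0),\qquad M_i:=\sup_{j\le i}2^{j-i}m_j .
\]
For $i\ge0$ let $Q^i:=Q_{\rho_i}(x_0,t_0)$. We have $M_0\le\rho_0^{2-n}m$ and
\begin{equation}\label{M}
M_{i+1}=\max\{\tfrac12M_i,m_{i+1}\}\le2^nM_i,\qquad h(Q^i)\le CM_i .
\end{equation}
The last inequality follows from \eqref{gauss} by summation over dyadic annuli. By Lemma \ref{van}, there is thus $\eta_1>0$ such that $M_i\le\eta_1$ implies $\om(Q^i)\le\eps_1$.

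Let $\eta\in(0,1)$. We call an index $i\ge0$ {\em quiet} if in the coordinates of $Q^i$ the set $Q^-:=B_1\times(-1,0)$ satisfies $|Q^-\cap\{u>\eta\}|\le\eta$.

{\em Quiet indices reduce $M_i$.} Testing the first equation with a cutoff function gives $m_{i+1}\le C\iint_{Q^-}J$. Let $i$ be quiet. By \eqref{ev} and \eqref{eu}, the set $\{u\le\eta\}$ contributes at most $C\eta$ to this integral, and $\{\eta<u\le1\}$ contributes at most $C\eta^{1/2}$. On $\{u>1\}$ we use Lemma \ref{flux} together with $\om\le C+h^p$. For each $\eps>0$ we obtain
\[
m_{i+1}\le\big(C\eps+C_\eps\eta^{\frac12}\big)(1+M_i).
\]
We fix $\eps$ and then $\eta$ so small that $M_{i+1}\le\frac12M_i$ whenever $i$ is quiet and $M_i>\eta_1$.

{\em The other indices reduce $V$.} If $i$ is not quiet, then \eqref{seed} holds with $k=\eta$, some $a=c\eta\le\eta$, and some $s\in(-1,-4a)$. By Lemma \ref{depl}, $v\le(1-\eps(a))V(Q^i)$ on $B_{10}\times[-2a,1]$. If $l\in\mathbb N$ is fixed so that $12\cdot2^{-l}\le\sqrt a$, then
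\[
V(Q^{i+l})\le(1-\eps(a))V(Q^i).
\]
As $V(Q^i)$ is nonincreasing in $i$, there is a constant $N\in\mathbb N$ such that $V(Q^{i+l})\le\delta$ whenever at least $N$ indices below $i$ are not quiet.

Choose $I\in\mathbb N$ such that $2^{(n+1)N-I}\rho_0^{2-n}m\le\eta_1$. If $M_i\le\eta_1$ for some $i\in\{0,\dots,I\}$, then Lemma \ref{epsreg} applies to $Q^i$. Otherwise, at least $N$ indices below $I$ are not quiet. Then Lemma \ref{dead} applies to $Q^{I+l}$, and $h(Q^{I+l})\le C2^{n(I+l)}M_0$ by \eqref{M}. In both cases the claim holds with $\rho:=\rho_{I+l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\kappa:=\Lambda(1+K)$. Take $r_\star$ from Lemma \ref{tree}, then $r$ and $\tau_0$ from Lemma \ref{fast}, and put $d_0:=1/\tau_0$. For $d\ge d_0$ let $(u,v)$ be the solution from Lemma \ref{loc}. Then $(u/d,v/K)$ solves \eqref{adm} on $(0,\tm)$ with $\tau=1/d$.

Given $t_0\in[t_1,\tm)$, we keep this pair up to the time $t_0$, and continue it for $t>t_0$ by solving \eqref{adm} with $A=I$ and $b=0$. The resulting pair is admissible, and hence $r$-sparse. Since $x_0$ and $t_0$ are arbitrary, Lemma \ref{LP} shows that the original solution satisfies
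\begin{equation}\label{LPg}
\int_t^{\min\{t+1,\tm\}}\int_\Om u^P\le C\qquad\mbox{for all }t\in[t_1,\tm),
\end{equation}
with $C=C(\Om,K,\Lambda,d,t_1,m)$.

As $P>n+2$, the $W^{2,1}_P$ estimate for the second equation bounds $\na v$ in $L^\infty$ for $t\ge2t_1$. The first equation is then a linear equation in divergence form with bounded coefficients and a conormal boundary condition. By \eqref{LPg} and the De Giorgi-Nash-Moser estimates (\cite{LSU}, \cite{Lie}), $u(\cdot,t)$ is bounded in $C^\theta(\bom)$ for $t\in[3t_1,\tm)$, with some $\theta>0$. Since $t_1>0$ is arbitrary, Lemma \ref{loc} yields $\tm=\infty$, and both boundedness and \eqref{bd} follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The pair $(u/d,v/K)(\cdot,t/d)$ solves \eqref{adm} with $\tau=1$ and $\kappa=\Lambda(1+K)\max\{d,1/d\}$. We continue it beyond any $t_0<d\,\tm$ as above. By \eqref{gauss}, the heat flow preserves the bound \eqref{morrey} up to a constant factor. By Lemma \ref{mor}, all these continuations are thus $r$-sparse with one and the same $r\le r_\star$. Hence \eqref{LPg} holds, and we conclude as before. The last statement follows from H\"older's inequality.
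\end{proof}

\section{Large time relaxation. Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
The preceding proofs show that for $t\ge1$ the function $u(\cdot,t)$ is bounded in $C^\theta(\bom)$ and $\na v$ is bounded. We can therefore apply the parabolic Harnack inequality up to the boundary (\cite{Lie}) to the first equation. It gives $\inf_\Om u(\cdot,t)\ge c\sup_\Om u(\cdot,t-1)\ge c\,\overline u_0=:c_1>0$ for $t\ge3$.

By comparison, $v\le Ce^{-c_1t}$. The gradient estimate for the second equation then yields $\|\na v(\cdot,t)\|_{L^\infty(\Om)}\le Ce^{-c_1t}$ for $t\ge1$. Testing the first equation with $u-\overline u_0$, we find that
\[
\frac d{dt}\int_\Om(u-\overline u_0)^2+\frac1\Lambda\int_\Om|\na u|^2\le Ce^{-2c_1t}\qquad\mbox{for }t\ge1 .
\]
By the Poincar\'e inequality, $u-\overline u_0$ decays exponentially in $L^2(\Om)$. Interpolation with the bound in $C^\theta(\bom)$ completes the proof.
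\end{proof}

\end{document}
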